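\documentclass[prd,aps,floatfix,nofootinbib,eqsecnum,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact RGUP Corrections to Scalar and Fermionic Fields and the Optimal Ghost Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free scalar and Dirac fields under a Relativistic Generalized Uncertainty Principle (RGUP) with momentum $P^\mu=k^\mu f(k^2)$, where $f=1+\beta k^2+\cdots$ is kept to all orders and may have poles and cuts. We determine exactly which values of $\beta$ allow the fields to have positive spectral weight below a scale $\Lambda$ for all masses $0\le m\le m_*$. For $\Lambda\ge4m_*$ the condition is $\beta\le 2/(m_*\Lambda)-3/\Lambda^2$, for either spin, and a unique rational deformation attains equality. With the minimal-length sign $\beta>0$, the ghost of the Stetsko-Tkachuk model can therefore be raised from $\beta^{-1/2}$ to about $2/(\beta m_*)$, and no further. We give the exact equations of motion, Hamiltonians and stress-energy tensors for a class of deformations that contains this optimal one. We also show that positivity at all scales holds precisely when $f^2$ (scalar) or $f$ (fermion) is a Stieltjes function.
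\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity suggest that distances cannot be resolved below a scale close to the Planck length \cite{acv}. The generalized uncertainty principle (GUP) builds such a scale into quantum mechanics through the relation \cite{kmm}
\begin{equation}
\Delta x\,\Delta p\ge\frac{\hbar}{2}\left[1+\beta_1(\Delta p)^2\right],
\end{equation}
which gives $\Delta x\ge\hbar\sqrt{\beta_1}$ when $\beta_1>0$. Lorentz-covariant versions were introduced in \cite{qt,tbd} and applied to field theory in \cite{bdt}.

Bhandari, Pathak and Ojha \cite{bpo} used the relativistic GUP (RGUP) to derive corrected equations of motion, Hamiltonians and stress-energy tensors for scalar and fermionic fields. They work to first order in the deformation parameter $\beta$ and replace the squared momentum by its mass-shell value, so that each kinetic term is multiplied by a constant. Without this replacement the equations are of higher order and have additional heavy solutions, including ghosts with mass of order $\beta^{-1/2}$ \cite{msm,avk}. One may discard them by treating the model as a first-order effective theory \cite{giv}. This leaves open whether the higher orders of the deformation can remove the ghosts and, if they cannot, how heavy they can make them.

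The closest results known to us are of two kinds. Arici \emph{et al.} \cite{arici} for scalars, and Handrack and Salmhofer \cite{hs} for fermions, proved that a \emph{rational} propagator is reflection positive exactly when its poles are real, simple and of non-negative residue. Other works examine particular non-rational models, through their spectral function \cite{campo} or through the extra poles produced by exponential form factors \cite{higgs}. These results decide whether a given model is positive. They do not optimize over deformations the scale up to which positivity can hold.

In this work we solve that optimization problem. Suppose that one deformation applies to fields of every mass $0\le m\le m_*$. Theorem~\ref{main} shows that, for $0<\beta m_*^2\le5/16$, the highest scale below which all these fields can be positive is exactly
\begin{equation}\label{Lmax}
\Lambda_{\max}=\frac{1+\sqrt{1-3\beta m_*^2}}{\beta m_*}\simeq\frac{2}{\beta m_*}.
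\end{equation}
It also covers all other values of $\beta$ and identifies the unique optimal deformation. No assumption is made on the propagators above the scale in question. Theorem~\ref{all} then classifies the deformations, rational or not, that are positive at every scale.

\section{Relativistic Generalized Uncertainty Principle (RGUP)}\label{sec:rgup}

We set $\hbar=c=1$ and use the signature $(-,+,+,+)$. Let $x^\mu$ and $k^\nu$ be canonical, $[x^\mu,k^\nu]=i\eta^{\mu\nu}$. As in \cite{bpo}, we keep the coordinates commuting and deform the momentum. The Lorentz-covariant form of such a deformation is
\begin{equation}\label{P}
P^\mu=k^\mu f(z),\qquad z=k^\rho k_\rho ,
\end{equation}
and it gives the algebra
\begin{equation}
[x^\mu,P^\nu]=i\left(f\eta^{\mu\nu}+2f'k^\mu k^\nu\right),\quad [x^\mu,x^\nu]=0 .
\end{equation}
Throughout, $f$ is holomorphic near $z=0$, with
\begin{equation}
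f(z)=1+\beta z+\mathcal O(z^2).
\end{equation}
It is also real-analytic on the spacelike axis $z\ge0$ apart from isolated poles, so that real spacelike $k$ gives real $P$. Elsewhere $f$ is defined by analytic continuation, where this exists.

The Stetsko-Tkachuk representation \cite{st} used in \cite{bpo} is $f=1+\beta z$, and every $f$ with the same $\beta$ gives the same algebra to first order. The sign associated with a minimal length is $\beta>0$, for which the commutator grows with spacelike momentum.

It is convenient to write $z=-w^2$, so that $w$ is the mass variable, and to define
\begin{align}
F(w)&=wf(-w^2)=w-\beta w^3+\cdots,\\
D(z)&=zf(z)^2+m^2=m^2-F(w)^2 .
\end{align}
The scalar and Dirac propagators are then
\begin{equation}\label{props}
G_m(z)=\frac{1}{D(z)},\qquad S_m(w)=\frac{1}{m-F(w)} .
\end{equation}
For $m>0$, the roots $w_j$ of $F(w)=m$ correspond one to one with the roots $z_j=-w_j^2$ of $D$, and
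\begin{equation}\label{weights}
D'(z_j)=\frac{m}{w_j}F'(w_j).
\end{equation}

\section{RGUP corrections on different fields}\label{sec:fields}

In this section $m>0$, $f$ is rational and the roots $w_j$ are simple. We write $\bar\jmath$ for the label of the complex conjugate root. We use the partial-fraction method of Pais and Uhlenbeck \cite{pu}; see \cite{vernov} for its use with scalars in curved spacetime.

\subsection{Scalar field}

Substituting Eq.~\eqref{P} in the Klein-Gordon Lagrangian gives $\mathcal L=-\frac12\phi D(-\Box)\phi$. Since $F$ is odd and rational, $F(\infty)$ is either $0$ or $\infty$. Hence
\begin{equation}\label{pf}
G_m(z)=\sum_j\frac{1}{D'(z_j)(z-z_j)}+\frac1{m^2},
\end{equation}
where the last term is present only if $F(\infty)=0$. We put $\phi=\sum_j\phi_j+\phi_\infty$, with $\phi_{\bar\jmath}=\phi_j^*$ and with $\phi_\infty$ present in the same case. The local form of the Lagrangian is
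\begin{align}\label{Ls}
\mathcal L={}&-\frac12\sum_jD'(z_j)\left(\nabla^\mu\phi_j\nabla_\mu\phi_j+w_j^2\phi_j^2\right)\nonumber\\
&-\frac12m^2\phi_\infty^2 .
\end{align}
Indeed, a source term $J\phi$ gives $D'(z_j)(-\Box-z_j)\phi_j=J$ and $m^2\phi_\infty=J$, so that $\phi=G_m(-\Box)J$ by Eq.~\eqref{pf}. This holds for any background metric.

Without a source, the equations of motion are $(\Box-w_j^2)\phi_j=0$ and $\phi_\infty=0$. In Minkowski spacetime the conjugate momenta are $\Pi_j=D'(z_j)\dot\phi_j$, and the Hamiltonian density is
\begin{equation}
\mathcal H=\frac12\sum_jD'(z_j)\left[\dot\phi_j^2+(\vec\nabla\phi_j)^2+w_j^2\phi_j^2\right].
\end{equation}
Varying the metric in Eq.~\eqref{Ls} gives the stress-energy tensor
\begin{align}\label{Ts}
T_{\mu\nu}=\sum_jD'(z_j)\Big[&\nabla_\mu\phi_j\nabla_\nu\phi_j\nonumber\\
&-\tfrac12g_{\mu\nu}\left(\nabla^\rho\phi_j\nabla_\rho\phi_j+w_j^2\phi_j^2\right)\Big].
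\end{align}
The divergence of each bracket is $(\Box-w_j^2)\phi_j\,\nabla_\nu\phi_j=0$, so $T_{\mu\nu}$ is conserved.

\subsection{Fermionic field}

Let $W=i\gamma^\mu\partial_\mu$ with $\{\gamma^\mu,\gamma^\nu\}=-2\eta^{\mu\nu}$, so that $W^2=\Box$. The deformed Dirac Lagrangian is $\mathcal L=\bar\psi\,[F(W)-m]\,\psi$. Expanding $S_m$ in partial fractions and putting $\psi=\sum_j\psi_j+\psi_\infty$, we obtain in the same way
\begin{equation}\label{Lf}
\mathcal L=\sum_jF'(w_j)\,\bar\psi_{\bar\jmath}(W-w_j)\psi_j-m\bar\psi_\infty\psi_\infty .
\end{equation}
The equations of motion are $(W-w_j)\psi_j=0$ and $\psi_\infty=0$. The conjugate momenta are $\Pi_j=iF'(w_j)\psi_{\bar\jmath}^\dagger$, and
\begin{equation}
\mathcal H=\sum_jF'(w_j)\,\bar\psi_{\bar\jmath}\left(-i\gamma^i\partial_i+w_j\right)\psi_j .
\end{equation}
For a real root, the sign of $F'(w_j)$ is the sign of the canonical anticommutator, and hence of the norm of the one-particle states.

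\subsubsection{Fermionic field in covariant form}

In curved spacetime we take $W=i\gamma^\mu\mathcal D_\mu$, where $\mathcal D_\mu$ contains the spin connection, and we keep the ordering $F(W)$. Equation~\eqref{Lf} is unchanged, because it rests on an algebraic identity in $W$. Each term is an ordinary Dirac action, so the conserved stress-energy tensor is
\begin{align}\label{Tf}
T_{\mu\nu}=-\frac i2\sum_jF'(w_j)\Big[&\bar\psi_{\bar\jmath}\gamma_{(\mu}\mathcal D_{\nu)}\psi_j\nonumber\\
&-\mathcal D_{(\mu}\bar\psi_{\bar\jmath}\,\gamma_{\nu)}\psi_j\Big].
\end{align}
The masses and weights are therefore the same on every background.

For $f=1+\beta z$ and $0<\beta m^2\ll1$, the roots are
\begin{equation}
w_1\simeq m(1+\beta m^2),\qquad w_\pm\simeq\pm\beta^{-1/2}-\frac m2 .
\end{equation}
The mass-shell replacement of \cite{bpo} reproduces $w_1$ to first order and omits $w_\pm$. Since $F'(w_\pm)\simeq-2$, both omitted fermions are ghosts. By Eq.~\eqref{weights}, so is the scalar of mass $w_+$. We now ask how much a different $f$ can improve on this.

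\section{Positivity of the RGUP-corrected fields}\label{sec:pos}

\subsection{Positivity below a finite scale}

We now drop the assumption that $f$ is rational. We call a field \emph{positive below $\Lambda$} if, for every $\Lambda'<\Lambda$, its propagator continues from a neighbourhood of the origin to a function of the form
\begin{align}
G_m(z)&=\int_{[0,\Lambda'^2]}\frac{d\rho(s)}{s+z}+A(z),&|z|&<\Lambda'^2,\label{locG}\\
S_m(w)&=\int_{[-\Lambda',\Lambda']}\frac{d\sigma(t)}{t-w}+A(w),&|w|&<\Lambda'.\label{locS}
\end{align}
Here $\rho$ and $\sigma$ are finite non-negative measures. The remainder $A$ is holomorphic in the disc and real on the real axis. All three may depend on $m$ and $\Lambda'$, and no bound on them is assumed.

This is the K\"all\'en-Lehmann representation \cite{kl}, imposed below $\Lambda$ only. For fermions, the two signs of $t$ encode the two usual spectral functions. The definition allows any number of extra particles and continua of positive weight. It excludes negative weights, multiple poles and complex singularities below $\Lambda$.

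\begin{theorem}\label{main}
Let $\Lambda,m_*>0$, and define
\begin{equation}\label{bstar}
\beta_*=\begin{cases}
\dfrac{2}{m_*\Lambda}-\dfrac{3}{\Lambda^2},&\Lambda\ge4m_*,\\[3mm]
\dfrac{1}{4m_*^2}+\dfrac{1}{\Lambda^2},&\Lambda\le4m_* .
\end{cases}
\end{equation}
Suppose that the scalar field is positive below $\Lambda$ for all $0\le m\le m_*$, or that the Dirac field is. Then $\beta\le\beta_*$. Equality holds only for
\begin{equation}\label{fstar}
f_*(z)=\frac{\Lambda^2(\Lambda^2-z)}{(\Lambda^2-z)^2-c\,\Lambda^2z},\qquad c=\beta_*\Lambda^2-1 .
\end{equation}
Conversely, every $\beta\le\beta_*$ is realized by a deformation for which both fields are positive below $\Lambda$ for all $0\le m\le m_*$.
\end{theorem}

The proof has three steps. We first encode the whole family of propagators in one bounded holomorphic function. We then compare that function with the one belonging to $f_*$, using a weight chosen so that the minimum principle applies. This is an instance of the duality method for extremal problems \cite{mr}. Finally we check that $f_*$ is admissible.

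We choose units with $\Lambda=1$, write $\mu=m_*$, and use the variable
\begin{equation}
\zeta=\frac{w}{1+w^2}.
\end{equation}
It maps the upper half of the disc $|w|<1$ conformally onto the upper half-plane $\mathbb H$. The diameter goes to $(-\frac12,\frac12)$, and the spacelike segment $w\in(0,i)$ goes to the positive imaginary axis. In this variable,
\begin{equation}\label{Fzeta}
F=\zeta-(\beta-1)\zeta^3+\mathcal O(\zeta^5),\qquad F_*=\frac{\zeta}{1+c\zeta^2},
\end{equation}
where $F_*=wf_*(-w^2)$. We set $r=1$ for the Dirac field and $r=2$ for the scalar field.

\subsubsection{Mapping the propagators to the unit disc}

Consider first the Dirac field. Since $S_{-m}(w)=-S_m(-w)$, Eq.~\eqref{locS} holds for all $-\mu\le m\le\mu$. Thus $F=m-1/S_m$ is meromorphic on $\mathbb H$ and omits the interval $I_1=[-\mu,\mu]$. The map $u\mapsto\frac{i\mu}{2}(u^{-1}-u)$ sends the unit disc conformally onto the complement of $I_1$ in the Riemann sphere. There is therefore a holomorphic function $u$ on $\mathbb H$, with $|u|<1$, such that
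\begin{equation}\label{uD}
F=\frac{i\mu}{2}\left(\frac1u-u\right),\quad \Im F=\frac\mu2\left(\frac1{|u|^2}-1\right)\Re u .
\end{equation}

For the scalar field, Eq.~\eqref{locG} shows that $F^2=m^2-1/G_m$ is meromorphic on $\mathbb H$ and omits $I_2=[0,\mu^2]$. We define a holomorphic $u$ with $|u|<1$ by
\begin{align}\label{uS}
F^2&=\frac{\mu^2}{4}\left(2-u-\frac1u\right),\nonumber\\
\Im F^2&=\frac{\mu^2}{4}\left(\frac1{|u|^2}-1\right)\Im u .
\end{align}
On the imaginary axis $F^2=-zf^2$ is non-positive or infinite. Hence, for the scalar field,
\begin{equation}\label{uimag}
u(iy)\ge0\qquad(y>0).
\end{equation}

In both cases the unit circle corresponds to $I_r$, and near $\zeta=0$,
\begin{equation}\label{ujet}
u=\exp\left[ir\arcsin(F/\mu)\right].
\end{equation}
It follows by analytic continuation that $u(-\bar\zeta)=\overline{u(\zeta)}$. Positivity of the spectral measures enters through the next lemma.

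\begin{lemma}\label{bdry}
Let $\zeta_n\in\mathbb H$ tend to a point of $(0,\frac12)$, and let $u(\zeta_n)\to u_\infty$. Then $\Re(i^{1-r}u_\infty)\ge0$.
\end{lemma}

\noindent\emph{Proof.} Put $X=F^r$ and $v=w^r$. The points $v_n$ eventually lie in the upper half-plane, and they tend to a point of $(0,1)$. Near that point, Eqs.~\eqref{locG} and \eqref{locS} give, for each $\lambda\in I_r$,
\begin{equation}\label{unif}
\frac{1}{\lambda-X(v)}=\int\frac{d\tau(s)}{s-v}+A(v).
\end{equation}
Here $\tau\ge0$ is finite, and $|\Im A|\le C\Im v$ for some $C$ depending on $\lambda$.

Suppose that $\Re(i^{1-r}u_\infty)<0$. By Eq.~\eqref{uD} or \eqref{uS}, $X(v_n)$ has a finite limit $X_\infty$, and $\Im X(v_n)<0$ for large $n$. The left side of Eq.~\eqref{unif} then has negative imaginary part, so
\begin{equation}
\int\frac{d\tau(s)}{|s-v_n|^2}\le C .
\end{equation}
By the Cauchy-Schwarz inequality, the right side of Eq.~\eqref{unif} stays bounded along $v_n$. Hence $X_\infty\ne\lambda$.

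This holds for every $\lambda\in I_r$, so $|u_\infty|<1$. Equation~\eqref{uD} or \eqref{uS} now gives $\Im X_\infty<0$. On the other hand, the imaginary part of Eq.~\eqref{unif} is at least $-C\Im v_n$, which tends to zero. This gives $\Im X_\infty\ge0$, a contradiction. \hfill$\square$

\subsubsection{Comparison with the extremal deformation}

Define $0<a\le a'$ by
\begin{equation}
a'=\max\left(\tfrac12,2\mu\right),\qquad\frac1a+\frac1{a'}=\frac1\mu .
\end{equation}
In both cases of Eq.~\eqref{bstar} we have $c=1/(aa')$, so that
\begin{equation}\label{quad}
1-\frac\zeta\mu+c\zeta^2=\left(1-\frac\zeta a\right)\left(1-\frac{\zeta}{a'}\right).
\end{equation}
The interval $(a,a')$ is either empty or contained in $(0,\frac12)$. Let
\begin{align}
R(\zeta)&=\sqrt{(1+c\zeta^2)^2-\zeta^2/\mu^2}\nonumber\\
&=\sqrt{(1-\zeta^2/a^2)(1-\zeta^2/a'^2)}
\end{align}
be the branch holomorphic on $\mathbb H$ with $R(0)=1$. It is positive on the imaginary axis, and $R\sim-c\zeta^2$ at infinity. We introduce
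\begin{align}
b(\zeta)&=\frac{R+i\zeta/\mu}{1+c\zeta^2}=\frac{1+c\zeta^2}{R-i\zeta/\mu},\\
\Omega(\zeta)&=\frac{(a^2-\zeta^2)(1+c\zeta^2)}{\zeta^4R}.
\end{align}

The denominator $R-i\zeta/\mu$ can vanish in the closed half-plane only at $\zeta_0=i/\sqrt c$, and there it is positive. So $b$ is holomorphic on $\mathbb H$ and continuous up to the boundary. Its only zero is a simple one at $\zeta_0$, and $b\to-1$ at infinity. Near the origin, $b=\exp[i\arcsin(F_*/\mu)]$. The boundary values on the positive real axis are
\begin{equation}\label{table}
\begin{array}{c|ccc}
&R&b&\Omega\\ \hline
0<\zeta<a&|R|&|b|=1&|\Omega|\\
a<\zeta<a'&-i|R|&i|b|&-i|\Omega|\\
\zeta>a'&-|R|&|b|=1&|\Omega|
\end{array}
\end{equation}

Now consider
\begin{equation}
N(\zeta)=\Omega(\zeta)\left(1-\frac{u(\zeta)}{b(\zeta)^r}\right).
\end{equation}
We need four properties of this function.

(i) \emph{Boundary sign.} On the first and third intervals of \eqref{table}, the bound $|u|<1$ gives $\liminf\Re N\ge0$. On the second interval, a limiting value $u_\infty$ of $u$ gives
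\begin{equation}
\Re N\to|\Omega|\,|b|^{-r}\Re(i^{1-r}u_\infty),
\end{equation}
which is non-negative by Lemma~\ref{bdry}. Since $N(-\bar\zeta)=\overline{N(\zeta)}$, we have $\liminf\Re N\ge0$ at every real point other than $0,\pm a,\pm a'$.

(ii) \emph{Growth.} Because $u$ is bounded, $N=\mathcal O(\zeta^{-2})$ at infinity. Near each of the points $\pm a,\pm a'$, it grows at most like the inverse square root of the distance.

(iii) \emph{The origin.} Equation~\eqref{Fzeta} gives $F-F_*=-(\beta-\beta_*)\zeta^3+\mathcal O(\zeta^5)$. With Eq.~\eqref{ujet}, this yields
\begin{equation}
N=\frac{i\kappa_0}{\zeta}+\mathcal O(\zeta),\qquad\kappa_0=\frac{ra^2}{\mu}(\beta-\beta_*).
\end{equation}

(iv) \emph{The point $\zeta_0$.} For $r=1$, the zero of $\Omega$ cancels that of $b$, and we put $\kappa=0$. For $r=2$ there is at most a simple pole. On the imaginary axis $\zeta=iy$,
\begin{equation}
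\frac{\Omega}{b^2}=\frac{(a^2+y^2)(R+y/\mu)^2}{y^4R\,(1-cy^2)} .
\end{equation}
The polar part of $N$ is therefore $i\kappa/(\zeta-\zeta_0)$, where $\kappa$ is a positive multiple of $u(\zeta_0)$. By Eq.~\eqref{uimag}, $\kappa\ge0$.

It follows that
\begin{equation}
h=\Re\left[N-\frac{i\kappa_0}{\zeta}-\frac{i\kappa}{\zeta-\zeta_0}-\frac{i\kappa}{\zeta+\zeta_0}\right]
\end{equation}
is harmonic on $\mathbb H$, bounded near the origin, and tends to zero at infinity. The sum of the subtracted terms is purely imaginary on the real axis, so $h$ inherits property (i).

To handle the exceptional points $t\in\{0,\pm a,\pm a'\}$, add to $h$ the positive harmonic function $\varepsilon\sum_t\Re[-i(\zeta-t)]^{-3/4}$. By (ii), the result tends to $+\infty$ at each such $t$, so it is non-negative by the minimum principle. Letting $\varepsilon\to0$ gives $h\ge0$ on $\mathbb H$. Using $N=\mathcal O(\zeta^{-2})$, we conclude that
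\begin{equation}
0\le\lim_{y\to\infty}y\,h(iy)=-\kappa_0-2\kappa .
\end{equation}
Thus $\kappa_0\le0$, which is the bound $\beta\le\beta_*$.

If $\beta=\beta_*$, then $\kappa_0=\kappa=0$ and $y\,h(iy)\to0$. Harnack's inequality gives $h(iy)\ge h(i)/y$ for $y\ge1$, so $h(i)=0$ and $h\equiv0$. Then $N$ is constant, and it vanishes by (ii). Hence $u=b^r$ and $f=f_*$.

\subsubsection{Attainment of the bound}

For $0<m\le\mu$, the equation $F_*=m$ reads
\begin{equation}\label{roots}
mc\,\zeta^2-\zeta+m=0 .
\end{equation}
By Eq.~\eqref{quad}, the left side equals $(m/\mu-1)\zeta\le0$ at $\zeta=a$ and at $\zeta=a'$. The two roots are therefore real, with
\begin{equation}
0<\zeta_1\le a,\qquad\zeta_2\ge a'\ge\tfrac12 .
\end{equation}
The disc $|w|<1$ is mapped one to one onto the plane with the real rays $|\zeta|\ge\frac12$ removed. So the only possible pole of $S_m$ in the disc comes from $\zeta_1$, and it is present only when $\zeta_1<\frac12$.

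In that case $\zeta_1<\zeta_2$ and $\zeta_1\zeta_2=1/c$, so $c\zeta_1^2<1$. This gives $F_*'>0$ at the corresponding point $w_1\in(0,1)$. The Dirac pole thus has positive weight, and by Eq.~\eqref{weights} so does the scalar pole. For $m=0$ the only pole in the disc is at the origin, with weight one. Both fields are therefore positive below $\Lambda$.

As $\Lambda$ increases, $\beta_*$ decreases continuously from $\infty$ to $0$. Any $0<\beta<\beta_*$ is thus realized by the extremal deformation belonging to a larger scale. For $\beta\le0$ we take
\begin{equation}\label{neg}
f=(1+2|\beta|z)^{-1/2}.
\end{equation}
Both $f$ and $f^2$ are Stieltjes functions. The sufficiency part of Theorem~\ref{all} below, whose proof includes $m=0$, shows that both fields are then positive at every scale. This completes the proof of Theorem~\ref{main}.

\subsubsection{The optimal deformation}

Solving $\beta=\beta_*$ for $\Lambda$ gives Eq.~\eqref{Lmax} when $0<\beta m_*^2\le5/16$. For larger $\beta$ it gives $\Lambda_{\max}=[\beta-1/(4m_*^2)]^{-1/2}$. As $m_*\to\infty$ the bound becomes $\beta\Lambda^2\le1$, which matches the classical third-coefficient bound for typically real functions \cite{rog}.

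Since $f_*$ is rational, Sec.~\ref{sec:fields} gives its exact dynamics. For $\Lambda>4m_*$ and $0<m<m_*$, the roots $\zeta_{1,2}$ of Eq.~\eqref{roots} give four masses. In units $\Lambda=1$, the light one is
\begin{equation}
w_1=\frac{2\zeta_1}{1+\sqrt{1-4\zeta_1^2}},\qquad\zeta_1=\frac{2m}{1+\sqrt{1-4cm^2}} .
\end{equation}
The others are a complex pair of modulus exactly $\Lambda$ and a real mass $\Lambda^2/w_1>\Lambda$. For $\Lambda\gg m_*$, the function $f_*$ has a spacelike pole at $z\simeq1/\beta$. The physical momentum there diverges at finite $k$, as it does in the algebra of \cite{kmm}.

Relative to the Stetsko-Tkachuk model, the ghost scale rises by a factor of about $2/(m_*\sqrt\beta)$. For $\beta=M_{\rm Pl}^{-2}$ and $m_*$ equal to the top quark mass, it moves from about $10^{19}$~GeV to about $2\times10^{36}$~GeV.

The hypothesis on a range of masses expresses that the RGUP is a property of phase space, common to all fields. It cannot be reduced to a single mass. For a given $m>0$ and any $\beta$, put
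\begin{equation}\label{single}
F=m\,\frac{U-1}{U+1},\qquad U=\frac{m+w}{m-w}\,e^{-2\beta w^3/m}.
\end{equation}
Then $F$ is odd and $F=w-\beta w^3+\cdots$. The propagators are $S_m=(U+1)/(2m)$ and $G_m=(U+2+U^{-1})/(4m^2)$. Each has exactly one pole, in $w$ and $z$ respectively, and its weight is positive.

\subsection{Positivity at all scales}

For $\beta\neq0$, the propagators of Eq.~\eqref{single} grow exponentially in complex directions. In a tempered field theory, one instead requires the full K\"all\'en-Lehmann representation with finitely many subtractions:
\begin{align}
G_m&=p(z)+\int_{[0,\infty)}\left(\frac{1-z}{1+s}\right)^{n}\frac{d\rho(s)}{s+z},\label{KLG}\\
S_m&=p(w)+\int_{\mathbb R}\left(\frac{1+w^2}{1+t^2}\right)^{n}\frac{1+tw}{t-w}\,\frac{d\sigma(t)}{1+t^2}.\label{KLS}
\end{align}
Here $z>0$, $w$ is imaginary and nonzero, $p$ is a real polynomial, $\rho,\sigma\ge0$, and the integrals converge absolutely. We call such a field \emph{positive at all scales}.

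A Stieltjes function has the form $q+\int_{[0,\infty)}d\nu(s)/(s+z)$ with $q\ge0$ and $\nu\ge0$. We use two standard facts \cite{ssv}. First, a nonzero function $g$ is Stieltjes if and only if $1/(zg)$ is. Second, the Nevanlinna functions, that is, the holomorphic functions on $\mathbb H$ with non-negative imaginary part, are exactly those of the form \eqref{KLS} with $n=0$ and $p=p_0+p_1w$, $p_1\ge0$.

\begin{theorem}\label{all}
Let $m>0$. The scalar field is positive at all scales if and only if $f^2$ is a Stieltjes function. The Dirac field is positive at all scales if and only if $f$ is a Stieltjes function. In either case, $\beta<0$ unless $f\equiv1$.
\end{theorem}

The reality of the deformed momentum rules out subtractions, by the following lemma.

\begin{lemma}\label{sub}
If a function of the form \eqref{KLG} is bounded as $z\to+\infty$, then it has the same form, with the same $\rho$, with $n=0$ and $p$ constant.
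\end{lemma}

\noindent\emph{Proof.} For $n\ge1$, write the function as $p-(1-z)^{n-1}K(z)$, where
\begin{equation}
K(z)=\int\frac{z-1}{s+z}\,\frac{d\rho(s)}{(1+s)^n}.
\end{equation}
Dominated convergence gives $K=o(z)$. By hypothesis, $K$ differs from a rational function by a bounded term, so $K$ is bounded at infinity. Monotone convergence then gives $\int d\rho/(1+s)^n<\infty$. The identity
\begin{equation}
\frac{z-1}{s+z}=1-\frac{1+s}{s+z}
\end{equation}
now lowers $n$ by one. When $n=0$ the integral tends to zero, so $p$ is constant. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{all}.} For the scalar field, $0\le G_m\le m^{-2}$ on $z>0$. By Lemma~\ref{sub}, positivity at all scales is equivalent to $G_m$ being Stieltjes. This holds if and only if
\begin{equation}
\frac{1}{zG_m}=f^2+\frac{m^2}{z}
\end{equation}
is Stieltjes. Since $f$ is finite at the origin, the measure representing this function has an atom of weight exactly $m^2$ at $s=0$. Removing or adding that atom gives the claim.

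For the Dirac field, $F(iy)=iyf(y^2)$ is imaginary, so $|S_m(iy)|\le1/m$. If Eq.~\eqref{KLS} holds, then $\Im S_m(iy)/y$ has the form \eqref{KLG} in $z=y^2$, with $\rho$ the image of $\sigma$ under $t\mapsto t^2$. Lemma~\ref{sub} gives $\int d\sigma/(1+t^2)<\infty$. We may then set $n=0$ in Eq.~\eqref{KLS}, at the cost of changing the real polynomial $p$.

The remaining integral is $o(y)$ at $w=iy$, so $p$ is constant. Thus $S_m$ is a non-constant Nevanlinna function, and so is $F=m-1/S_m$. If $p_1$ and $\nu$ are the slope and measure representing $F$, then
\begin{equation}
f(y^2)=\frac{\Im F(iy)}{y}=p_1+\int_{\mathbb R}\frac{d\nu(t)}{t^2+y^2}.
\end{equation}
Hence $f$ is Stieltjes.

Conversely, if $f$ is Stieltjes, then
\begin{equation}
F=qw+\frac12\int\left(\frac{1}{\sqrt s-w}+\frac{1}{-\sqrt s-w}\right)d\nu(s)
\end{equation}
is a non-constant Nevanlinna function. So $S_m$ is a Nevanlinna function for every $m\ge0$.

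Finally, a non-constant Stieltjes function that is holomorphic at the origin has derivative $-\int d\nu(s)/s^2<0$ there. Applied to $f$ or $f^2$, this gives $\beta<0$. \hfill$\square$

\section{Conclusion}

We have treated the RGUP corrections to scalar and fermionic fields to all orders, without the mass-shell replacement, and have determined how far these fields can keep positive spectral weight. For masses up to $m_*$ and a scale $\Lambda$, the allowed values of the deformation parameter form exactly the half-line $\beta\le\beta_*$ of Eq.~\eqref{bstar}. The bound is the same for both spins and holds whatever poles or cuts the deformation has.

With the minimal-length sign, positivity must therefore fail at a finite scale, but that scale need not be $\beta^{-1/2}$. It can be as high as Eq.~\eqref{Lmax}. The unique deformation that reaches this value is rational, and its stress-energy tensors on any background are given by Eqs.~\eqref{Ts} and \eqref{Tf}. Positivity at all scales selects the Stieltjes deformations, and all nontrivial ones have the opposite sign of $\beta$.

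These results concern free fields, commuting coordinates and quantization with a positive inner product. They do not address Lee-Wick prescriptions, in which ghost poles are retained. The optimal scale for a finite set of two or more masses, and the effect of interactions, remain to be determined.

\end{document}
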